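\documentclass{amsart}

\usepackage[a4paper,hmargin=3truecm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{ex}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}

\title[Square and sign of the hidden symmetry]{Two-photon quantum Rabi models -- \\ The square and the sign of the hidden symmetry}
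\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Level crossings in models of light and matter usually point to a symmetry. For the asymmetric two-photon quantum Rabi model with integer bias, Reyes-Bustos and Wakayama established both the crossings and a hidden symmetry operator. They conjectured that the square of this operator is given by the quotient of the two constraint polynomials of a crossing.

In this paper we prove the conjecture, for every integer bias and every Bargmann index. We also prove that the operator has no kernel. Its phase is therefore a $\Z_4$-symmetry, and the spectrum is simple in each of the four sectors. We determine which levels cross and give a closed formula for the sector of every level.

Finally, we decide which zeros of the quotient are approached by energy levels at the spectral collapse, and we prove that the Juddian couplings follow the arcsine law, which settles the density conjecture for this model.
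\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The quantum Rabi model (QRM) couples a two-level system to one mode of the radiation field. Its parity symmetry accounts for the crossings of its energy curves and underlies Braak's solution of the model \cite{B2011}. Adding a bias gives the asymmetric model (AQRM), in which parity is lost. At special values of the bias the crossings return \cite{KRW}, together with a commuting operator called the hidden symmetry \cite{MBB,RBBW}.

The same phenomenon occurs in the \emph{asymmetric two-photon quantum Rabi model} (2pAQRM), whose Hamiltonian on $L^2(\R)\otimes\C^2$ is
\begin{equation}\label{eq:H2p}
 H_\e=a^\dag a+\tfrac12+g\bigl(a^2+(a^\dag)^2\bigr)\sigma_z+\Delta\sigma_x+\tau\e\sigma_z,
 \qquad \tau=\sqrt{1-4g^2}.
\end{equation}
Here $[a,a^\dag]=1$, $\sigma_x,\sigma_z$ are Pauli matrices, $0<g<\frac12$ and $\Delta>0$. The operator $H_\e$ preserves the even ($\rho=0$) and odd ($\rho=1$) functions. For $\e=0$ it commutes with $e^{\pi ia^\dag a/2}\sigma_x$, which has order four.

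For integer bias $\e=\ell\geq0$, Xie and Chen found crossings between levels of the same parity \cite{XC2021} and the first hidden symmetry operators \cite{XC2022}. Reyes-Bustos and Wakayama \cite{RBW2026} made both observations rigorous. They showed that the shared-parity degenerate eigenvalues are the Juddian (quasi-exact) eigenvalues $\tau(2N+\rho+\frac12+\ell)$, which occur at the zeros of a constraint polynomial $P_N^{\ell}$. This polynomial divides a second constraint polynomial. The quotient, written in the variable $z=2N+\rho+\frac12+\ell$, is the \emph{inter-constraint polynomial} $A^{(\ell)}(z)$. They also obtained an operator $J_\ell$ commuting with $H_\ell$ such that
\[
 J_\ell^2=e^{\pi ia^\dag a}\,p_\ell(H_\ell)
\]
for an undetermined polynomial $p_\ell$. Two questions were left open. The first is whether $p_\ell$ is a multiple of $A^{(\ell)}(\,\cdot\,/\tau)$; this is Conjecture 9.1 of \cite{RBW2026}, checked there for $\ell\le6$. The second is whether $J_\ell$ is injective \cite[\S8.2]{RBW2026}. Without injectivity, $J_\ell$ does not assign a $\Z_4$-label to every state.

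There has been progress since. Kollar and Dutta \cite{KD} expressed the hidden symmetry of the one-photon, two-photon and two-mode models as a non-commutative continuant, and we use their formula. They defer the determination of its square, and record its relation to the constraint polynomials as open for the last two models. For the one-photon AQRM, Li, Liu, Li, Zou, Fu, Lu and Batchelor \cite{Li} proved the corresponding conjecture of \cite{RBW2022} and the absence of zero modes, and found the signs of the unpaired lowest levels. For the symmetric one-photon model, Batchelor and Li \cite{BL} located the Juddian eigenvalues in the ordered spectrum.

In this paper we answer both questions for the 2pAQRM and then determine the joint spectrum of $H_\ell$ and $J_\ell$ in terms of that of $H_\ell$. Theorems \ref{thm:square} and \ref{thm:inv} state that
\[
 p_\ell(\lambda)=(\tau/g)^{2\ell}A^{(\ell)}(\lambda/\tau),
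 \qquad\text{and}\qquad p_\ell>0\ \text{ on the spectrum of }H_\ell .
\]
Let $\lambda_0\le\lambda_1\le\cdots$ be the eigenvalues of parity $\rho$. Theorem \ref{thm:label} states that $\lambda_{\ell+2N}$ and $\lambda_{\ell+2N+1}$, with $N\ge1$, are the only pairs that ever cross. It also states that, when $\lambda_n$ is simple, $J_\ell$ acts on its eigenvector by
\[
 i^\rho\,(-1)^{n+1}\,\sgn P_N^{\ell}(4g^2,\Delta^2)\,\sqrt{p_\ell(\lambda_n)},
 \qquad N=\max\bigl\{0,\lfloor\tfrac{n-\ell}2\rfloor\bigr\}.
\]
The label of a level can thus be read from an explicit polynomial, without computing the eigenvalue. These three theorems are proved for every Bargmann index $k>0$, so they also cover the two-mode model. Crossings between an even and an odd level are not studied here.

The plan is as follows. Section \ref{sec:models} introduces the family of models and its differential equation. Section \ref{sec:constraint} gives a recurrence for the constraint polynomials that makes their positivity properties evident. The square of the hidden symmetry is computed in Section \ref{sec:square} and its sign in Section \ref{sec:sign}. Section \ref{sec:further} treats two further problems raised in \cite{RBW2026}: the approximation of low energy curves by the zeros of $A^{(\ell)}$, and the density of Juddian points.

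\section{Definitions and eigenvalue problem}\label{sec:models}

\subsection{The models with arbitrary Bargmann index}

For $k>0$, let $\mathcal H_k$ be the Hilbert space of holomorphic functions on $|w|<1$ in which the monomials are orthogonal and $\|w^n\|^2=n!/(2k)_n$. It carries the operators
\[
 K_0=w\partial_w+k,\qquad K_+=w^2\partial_w+2kw,\qquad K_-=\partial_w=K_+^* .
\]
On $\mathcal H_k\otimes\C^2$ we consider
\begin{equation}\label{eq:Hk}
 H_\e=2K_0+2g(K_++K_-)\sigma_z+\Delta\sigma_x+\tau\e\sigma_z .
\end{equation}
Under $K_0=\frac12(a^\dag a+\frac12)$, $K_+=\frac12(a^\dag)^2$, $K_-=\frac12a^2$, the part of \eqref{eq:H2p} of parity $\rho$ is the case $2k=\rho+\frac12$. The sectors of the two-mode model are the cases $2k\in\Z_{>0}$. Unless the 2pAQRM is named, $H_\e$ means \eqref{eq:Hk} with $k$ fixed, and multiplicities refer to this operator.

The coupling term has relative bound $2g<1$ with respect to $2K_0$. By standard perturbation theory \cite{Kato}, $H_\e$ is self-adjoint on the domain of $K_0$, is bounded below and has compact resolvent. Its ordered eigenvalues are continuous in $(g,\Delta)\in[0,\frac12)\times\R$, and so is the eigenprojection of a simple eigenvalue. Polynomials in $K_0,K_\pm$ and their formal adjoints are taken on the space $\cD$ of vectors lying in the domain of every power of $K_0$.

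Throughout, $\ell\in\Z_{\ge0}$ and
\[
 x=4g^2,\qquad y=\Delta^2,\qquad \gamma=\frac{x}{1-x},\qquad \delta=\frac{\Delta}{2\tau},
\]
so that $y=4(1-x)\delta^2$. Following \cite{KD}, put
\begin{gather*}
 X=\frac{K_0+g(K_++K_-)}{\tau}-k,\qquad Y=\frac{K_0-g(K_++K_-)}{\tau}-k,\\
 \vartheta=\tau K_0-g(K_+-K_-)-k,
\end{gather*}
and
\begin{align*}
 B=X-\vartheta&=\tfrac g\tau\bigl(4gK_0+(1+\tau)K_++(1-\tau)K_-\bigr),\\
 C=\vartheta-Y&=\tfrac g\tau\bigl(-4gK_0+(1-\tau)K_++(1+\tau)K_-\bigr).
\end{align*}
Then
\[
 \sH_\e:=\frac{H_\e}{2\tau}-k=
 \begin{bmatrix}X+\frac\e2&\delta\\ \delta&Y-\frac\e2\end{bmatrix}
 =\vartheta+\cK+\frac\e2\sigma_z,\qquad
 \cK=\begin{bmatrix}B&\delta\\ \delta&-C\end{bmatrix}.
\]
Let $(Uf)(w)=f(-w)$ and $R=U\sigma_x$. From $UXU=Y$ and $UCU=-B^*$ we get, for real $\delta$,
\begin{equation}\label{eq:R}
 R\,\sH_\e R=\sH_{-\e},\qquad R\,\cK R=\cK^*,\qquad R\sigma_zR=-\sigma_z .
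\end{equation}
In particular, negative bias needs no separate treatment.

The operators $X+k$, $B/2g$, $B^*/2g$ are the images of $K_0$, $K_+$, $K_-$ under a unitary squeezing transformation. Hence $X$ and $Y$ have simple spectrum $\Z_{\ge0}$. Moreover, the identity $K_-K_+=(K_0+1-k)(K_0+k)$ gives
\begin{equation}\label{eq:BB}
 B^*B=x(X+1)(X+2k).
\end{equation}

\subsection{The Fuchsian system}

Eigenvalue problems of this kind have been studied through Fuchsian equations in \cite{O2001,N2023,RBW2026}. We choose a coordinate adapted to $B$ and $C$.

\begin{lem}\label{lem:u}
Let $0<g<\frac12$ and $\alpha=2g/(1+\tau)\in(0,1)$. Under the substitution
\[
 f(w)=(1-\alpha w)^{-2k}F(u),\qquad u=\frac{1-\alpha^2}{2\alpha}\cdot\frac{w+\alpha}{1-\alpha w},
\]
we have $\vartheta=u\partial_u$, $B=\gamma u(u\partial_u+2k)$ and $C=\partial_u$.
\end{lem}

\begin{proof}
A linear combination of $K_0,K_\pm$ has the form $\phi\,\partial_w+k\phi'$ with $\phi$ quadratic. Since $(1-\alpha w)^{-2k}$ is proportional to $(du/dw)^k$, the substitution preserves this form and transforms $\phi\,\partial_w$ as a vector field. For $X+k$, $Y+k$ and $\vartheta+k$, the function $\phi$ is
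\[
 \frac{(w+\alpha)(1+\alpha w)}{1-\alpha^2},\qquad
 \frac{(w-\alpha)(1-\alpha w)}{1-\alpha^2},\qquad
 \frac{(w+\alpha)(1-\alpha w)}{1+\alpha^2}.
\]
Each has derivative $1$ at its zero in the unit disc. The points $w=-\alpha,\alpha,1/\alpha,-1/\alpha$ go to $u=0,1,\infty,-1/\gamma$. The three fields therefore become $u(1+\gamma u)\partial_u$, $(u-1)\partial_u$ and $u\partial_u$.
\end{proof}

We use the same letter for a function and its transform. Write $\lambda=\tau(2\nu+2k+\e)$. The equation $H_\e\psi=\lambda\psi$ reads
\begin{equation}\label{eq:ODE}
 (X-\nu)\psi_1+\delta\psi_2=0,\qquad (Y-\nu-\e)\psi_2+\delta\psi_1=0,
\end{equation}
with $X=u(1+\gamma u)\partial_u+2k\gamma u$ and $Y=(u-1)\partial_u$.

Let $\cV_\nu$ be the two-dimensional space of solutions of \eqref{eq:ODE} near $w=0$. Let $\cV_\nu^\pm$ be the subspace of those whose continuation along the real axis is holomorphic at $w=\pm\alpha$. Then
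\begin{equation}\label{eq:eig}
 \ker(H_\e-\lambda)=\cV^+_\nu\cap\cV^-_\nu\subset\cD .
\end{equation}
Indeed, eigenvectors are holomorphic in the unit disc. Conversely, $\pm\alpha$ are the only singular points in $|w|<1/\alpha$. An element of the intersection is thus holomorphic in that larger disc, and its Taylor coefficients decay exponentially.

For $M,N\in\C$ put $L_{M,N}=(M-Y)(X-N)$. If $\delta\ne0$, then \eqref{eq:ODE} is equivalent to
\begin{equation}\label{eq:scalar}
 (\delta^2+L_{\nu+\e,\nu})\psi_1=0,\qquad \psi_2=-\delta^{-1}(X-\nu)\psi_1 .
\end{equation}
For every complex exponent $n$,
\begin{equation}\label{eq:Lu}
\begin{split}
 L_{M,N}u^n={}&n(n-N)u^{n-1}+\bigl[(n-N)(M-n)+\gamma(n+1)(n+2k)\bigr]u^n\\
 &+\gamma(n+2k)(M-n-1)u^{n+1}.
\end{split}
\end{equation}
In the variable $v=u-1$ we have $Yv^n=nv^n$ and
\begin{equation}\label{eq:Xv}
 Xv^n=(1+\gamma)nv^{n-1}+\bigl((1+2\gamma)n+2k\gamma\bigr)v^n+\gamma(n+2k)v^{n+1}.
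\end{equation}

\section{Constraint polynomials and Juddian solutions}\label{sec:constraint}

For the 2pAQRM, the divisibility of constraint polynomials, the positivity of the quotient and the criterion for degeneracy are Theorems 5.3, 5.6 and 7.5 of \cite{RBW2026}; their one-photon versions are in \cite{KRW}. We need them for all $k$ and with a different formula for the quotient, so we derive them here.

\subsection{A recurrence with positive coefficients}

Given $f_1,f_2,\dots$ and $h_0,h_1,\dots$, define $\Phi_{-1}=0$, $\Phi_0=1$ and
\begin{equation}\label{eq:Phi}
 \Phi_{j+1}=(y+f_{j+1}+h_j)\Phi_j-f_jh_j\Phi_{j-1}.
\end{equation}
Thus $\Phi_m$ is a tridiagonal determinant with diagonal entries $y+f_{j+1}+h_j$ and with products $f_jh_j$ of opposite off-diagonal entries. When the entries are real and these products are positive, its roots in $y$ are real and simple.

\begin{lem}\label{lem:pos}
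As a polynomial in $y$, the $f_j$ and the $h_j$, the determinant $\Phi_m$ has non-negative coefficients. It equals $\prod_{j=1}^m(y+f_j)$ if all $h_j$ vanish, and it equals $\prod_{j=1}^mf_j$ if $y=h_0=0$.
\end{lem}

\begin{proof}
Put $\Psi_0=1$ and $\Psi_j=\Phi_j-f_j\Phi_{j-1}$. Then \eqref{eq:Phi} becomes
\[
 \Psi_{j+1}=y\Phi_j+h_j\Psi_j,\qquad \Phi_{j+1}=\Psi_{j+1}+f_{j+1}\Phi_j,
\]
and all three claims follow by induction.
\end{proof}

\begin{dfn}\label{dfn:PA}
For $M\in\Z_{\ge0}$, the constraint polynomial $P_M^\e(x,y)$ is $\Phi_M$ for
\[
 f_j=4xj(j+2k-1),\qquad h_j=4(x-1)(M-j)(M+\e-j).
\]
The inter-constraint polynomial $A^{(\ell)}(z)$ is $\Phi_\ell$ for
\[
 f_j=x\bigl((z-\ell+2j-1)^2-(2k-1)^2\bigr),\qquad h_j=4(1-x)j(\ell-j).
\]
We write $z_\nu=2\nu+2k+\ell$. At $z=z_\nu$ the last $f_j$ equals $4x(\nu+j)(\nu+j+2k-1)$.
\end{dfn}

By Lemma \ref{lem:pos},
\begin{equation}\label{eq:Apos}
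 A^{(\ell)}(z_\nu)>0\qquad(\nu\ge0,\ 0<x<1,\ y\ge0).
\end{equation}

\begin{prop}\label{prop:P}
\begin{enumerate}
\item For $0<x<1$, the polynomial $P^\e_M$ is the determinant of $y+4(1-x)L_{M,M+\e}$ on the polynomials in $u$ of degree less than $M$.
\item We have $P_M^\e=\pi_M$, where $\pi_{-1}=0$, $\pi_0=1$ and
\begin{equation}\label{eq:rec2}
\begin{split}
 \pi_i={}&\bigl(y+4xi(2M-i+2k+\e)-4i(i+\e)\bigr)\pi_{i-1}\\
 &-16x\,i(i-1)(M-i+1)(M-i+2k)\,\pi_{i-2}.
\end{split}
\end{equation}
\item For $N\in\Z_{\geq0}$ we have $P_{N+\ell}^{-\ell}=A^{(\ell)}(z_N)\,P_N^{\ell}$.
\end{enumerate}
For $2k=\rho+\frac12$, the polynomials $P^\e_M$ and $A^{(\ell)}$ are the polynomials $P_M^{(M,\rho,\e)}$ and $A^{(\ell)}$ of \cite{RBW2026}.
\end{prop}

\begin{proof}
By \eqref{eq:Lu}, the space in (1) is invariant, and the determinant in the basis $u^j$ obeys \eqref{eq:Phi}. By \eqref{eq:Xv}, the same determinant in the basis $v^{M-i}$, $1\le i\le M$, obeys \eqref{eq:rec2}. Both sides of (2) are polynomials, so (2) holds for all $x$.

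The polynomials $P^{-\ell}_{N+\ell}$ and $P_N^\ell$ are built from the same $f_j$ and the same $h_j=4(x-1)(N-j)(N+\ell-j)$. Since $h_N=0$, the larger determinant splits into blocks of sizes $N$ and $\ell$. The first block is $P_N^\ell$. The second is $A^{(\ell)}(z_N)$, because $h_{N+j}=4(1-x)j(\ell-j)$.

Finally, $4m(m+\rho-\frac12)=(2m+\rho)(2m+\rho-1)$ for $\rho=0,1$. With $m=M-i+1$, this turns \eqref{eq:rec2} into Definition 4.1 of \cite{RBW2026}. By (3), the two inter-constraint polynomials agree at every $z_N$, hence identically.
\end{proof}

\begin{ex}
For the 2pAQRM, $(2k-1)^2=\frac14$ in both parities, and
\begin{align*}
 A^{(1)}(z)&=y+x(z^2-\tfrac14),\\
 A^{(2)}(z)&=\bigl(y+x((z-1)^2-\tfrac14)\bigr)\bigl(y+x((z+1)^2-\tfrac14)\bigr)+4(1-x)y .
\end{align*}
\end{ex}

The recurrence also describes the polynomials at and beyond the critical coupling $x=1$.

\begin{cor}\label{cor:crit}
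For every $\e$ we have
\begin{align*}
 P_N^\e(1,y)&=\prod_{j=1}^N\bigl(y+4j(j+2k-1)\bigr),\\
 A^{(\ell)}(z)\big|_{x=1}&=\prod_{j=1}^{\ell}\bigl((z-\ell+2j-1)^2+y-(2k-1)^2\bigr).
\end{align*}
If $x\ge1$ and $\e\ge-1$, all coefficients of $P^\e_N(x,y)$ as a polynomial in $y$ are positive.
\end{cor}

\begin{proof}
At $x=1$ all $h_j$ vanish. For $x\ge1$ and $\e\ge-1$ we have $f_j>0$ and $h_0,\dots,h_{N-1}\ge0$. Apply Lemma \ref{lem:pos}.
\end{proof}

\begin{rem}
This proves Conjecture 4.5 of \cite{RBW2026}, with the condition $\e\ge-1$ added to its second part. Some lower bound on $\e$ is needed there, since $P_1^\e=y+8kx+4(x-1)(1+\e)$.
\end{rem}

\subsection{Polynomial solutions and degeneracy}

In this subsection $0<g<\frac12$ and $\Delta>0$.

\begin{lem}\label{lem:local}
Let $\e\in\R$, $\nu\in\C$ and $M=\nu+\e$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\cV_\nu^+=\cV_\nu$;
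\item[(b)] \eqref{eq:ODE} has a non-zero solution that is polynomial in $u$;
\item[(c)] $M\in\Z_{>0}$ and $P_M^{-\e}(x,y)=0$.
\end{enumerate}
If they fail, then $\dim\cV^+_\nu=1$. Likewise, $\cV_\nu^-=\cV_\nu$ if $\nu\in\Z_{>0}$ and $P_\nu^\e(x,y)=0$, and $\dim\cV_\nu^-=1$ otherwise.
\end{lem}

\begin{proof}
If a polynomial $\psi_1$ of degree $d$ solves \eqref{eq:scalar}, the last term of \eqref{eq:Lu} forces $M=d+1$. Thus (b) and (c) are equivalent by Proposition \ref{prop:P}(1).

The system has a simple pole at $v=0$, so its formal power series solutions $\psi_1=\sum a_nv^n$, $\psi_2=\sum b_nv^n$ converge. By \eqref{eq:Xv}, their coefficients are subject to $(M-n)b_n=\delta a_n$ and
\[
 (1+\gamma)(n+1)a_{n+1}+\bigl((1+2\gamma)n+2k\gamma-\nu\bigr)a_n+\gamma(n-1+2k)a_{n-1}+\delta b_n=0 .
\]
If $M\notin\Z_{\ge0}$, then $a_0$ is the only free parameter. If $M\in\Z_{\ge0}$, the parameters are $a_0$ and $b_M$, and the single condition $a_M=0$ involves $a_0$ only. This condition can be met with $a_0\neq0$ exactly when $\delta^2+L_{M,\nu}$ has a non-zero null vector $\sum_{n<M}a_nv^n$, which is (c).

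The reflection $R$ replaces $(\nu,\e)$ by $(\nu+\e,-\e)$ and exchanges $\pm\alpha$. This gives the last statement.
\end{proof}

\begin{prop}\label{prop:judd}
For $\e=\ell$, conditions {\rm(a)--(c)} are also equivalent to each of the following:
\begin{enumerate}
\item[(d)] $\nu=N\in\Z_{>0}$ and $P_N^\ell(x,y)=0$;
\item[(e)] $\tau z_\nu$ is a double eigenvalue of $H_\ell$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (c), so that $\nu=M-\ell$ is an integer. If $\nu\le0$, the numbers $h_j=4(1-x)(M-j)(j-\nu)$, $0\le j<M$, are non-negative. Then $P_M^{-\ell}>0$ by Lemma \ref{lem:pos}, a contradiction. So $\nu>0$, and (d) follows from Proposition \ref{prop:P}(3) and \eqref{eq:Apos}.

Condition (d) implies (c) by Proposition \ref{prop:P}(3). Lemma \ref{lem:local} then gives $\cV_\nu^+=\cV_\nu^-=\cV_\nu$, which is (e) by \eqref{eq:eig}. Finally, (e) implies (a) by \eqref{eq:eig}.
\end{proof}

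\section{The relation between hidden symmetry and degeneracy}\label{sec:square}

\subsection{The symmetry operator}

The construction in this subsection, including Proposition \ref{prop:KD} and its proof, is due to Kollar and Dutta \cite{KD}. We recall it in our notation. Put
\[
 c_m=\frac{\ell+1}2-m,\qquad d_m=\frac{m(\ell-m)}4,\qquad D_m=\cK+c_m\sigma_z .
\]
Define $F_{-1}=0$, $F_0=1$ and $F_m=D_mF_{m-1}+d_{m-1}F_{m-2}$, and set
\[
 T=F_\ell,\qquad S=(-2)^\ell RT .
\]

\begin{prop}[\cite{KD}]\label{prop:KD}
For all $\delta\in\C$ we have $T\sH_\ell=\sH_{-\ell}T$ and $[S,\sH_\ell]=0$. For real $\delta$, the operator $S$ is symmetric on $\cD$. For $\delta=0$, we have $T=\Diag(B^\ell,(-C)^\ell)$.
\end{prop}

\begin{proof}
The relations $[\vartheta,B]=B$ and $[\vartheta,C]=-C$ give $[\vartheta,\cK]=\frac12(\sigma_z\cK+\cK\sigma_z)$. Hence $D_m\sH_{\ell-2m+2}=\sH_{\ell-2m}D_m+c_m$. We claim that
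\[
 F_m\sH_\ell-\sH_{\ell-2m}F_m=2d_mF_{m-1}.
\]
This is clear for $m=0,1$. For $m\geq2$, induction shows that the left side equals
\[
 c_mF_{m-1}+2d_{m-1}\bigl((D_m+\sigma_z)F_{m-2}+d_{m-2}F_{m-3}\bigr)=(c_m+2d_{m-1})F_{m-1},
\]
and $c_m+2d_{m-1}=2d_m$. Since $d_\ell=0$, the first assertion follows.

The operator $T$ is the sum of all terms obtained from $D_\ell\cdots D_1$ by replacing disjoint pairs $D_{m+1}D_m$ with $d_m$. By \eqref{eq:R} we have $RD_mR=D_{\ell+1-m}^*$, and $d_m=d_{\ell-m}$. So $RTR=T^*$, and $S$ is symmetric.

For $\delta=0$, the operator $T$ is diagonal, and its entries are monic polynomials of degree $\ell$ in $B$ and in $-C$. The relations $[X,T_{11}]=\ell T_{11}$ and $[Y,T_{22}]=-\ell T_{22}$ leave only the leading terms.
\end{proof}

For the 2pAQRM, $e^{\pi ia^\dag a/2}=i^\rho U$ on the subspace of parity $\rho$. The hidden symmetry operator is
\begin{equation}\label{eq:J}
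 J_\ell=e^{\pi ia^\dag a/2}Q_\ell=i^\rho(\tau/g)^\ell S,\qquad Q_\ell=(-2\tau/g)^\ell\sigma_xT .
\end{equation}
The entries of $Q_\ell$ have degree at most $2\ell$ in $a,a^\dag$. The coefficient of $a^{2\ell}$ in the upper right entry is $(1+\tau)^\ell$, as in the examples of \cite{RBW2026}. Note that $J_\ell$ is symmetric on the even subspace and skew-symmetric on the odd one.

\begin{rem}
The operator \eqref{eq:J} is the one studied in \cite{RBW2026}, by the uniqueness statement in \S8.1 there. Here is a short proof. Let $T'\ne0$ have degree $d\le2\ell$ in $a,a^\dag$ and satisfy $T'\sH_\ell=\sH_{-\ell}T'$, with $\delta\ne0$. The off-diagonal equations show that $T'_{12}$ and $T'_{21}$ have degree at most $d-2$. They also show that the symbol of $X-Y=B+C$ divides the degree $d$ symbol of $T'_{11}-T'_{22}$. By the diagonal equations, the degree $d$ symbols of $T'_{11}$ and $T'_{22}$ have weights $\ell$ and $-\ell$ under $\operatorname{ad}X$ and $\operatorname{ad}Y$. Weights in degree $d$ lie in $[-d/2,d/2]$. So $d=2\ell$, and the two symbols are those of $cB^\ell$ and $c'(-C)^\ell$. Divisibility gives $c=c'$. Then $T'-cT$ has degree less than $2\ell$ and must vanish.
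\end{rem}

\subsection{The square of the symmetry operator}

We let $S$ act on all solutions of \eqref{eq:ODE}, whether or not they are eigenvectors. Fix $0<g<\frac12$ and $\e=\ell$, and let $\nu,\delta$ be complex. Since $R$ fixes the point $w=0$, the operator $S$ acts on $\cV_\nu$. Let $\mathbf S(\nu,\delta)$ be its matrix when $\cV_\nu$ is identified with $\C^2$ by evaluation at $w=0$.

\begin{lem}\label{lem:trace}
The entries of $\mathbf S(\nu,\delta)$ are polynomials of total degree at most $\ell$, and $\tr\mathbf S(\nu,\delta)=0$.
\end{lem}

\begin{proof}
Near $w=0$, the system \eqref{eq:ODE} expresses $\partial_w\psi$ as a holomorphic matrix, affine in $(\nu,\delta)$, applied to $\psi$. Hence $\partial_w^j\psi(0)$ is obtained from $\psi(0)$ by a matrix polynomial of degree at most $j$. The operator $T$ is a sum of terms $\delta^it_{ij}(w)\partial_w^j$ with $i+j\le\ell$ and $t_{ij}$ polynomial. This proves the first claim.

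Let $\delta>0$ and $\nu\notin\R$. By Lemma \ref{lem:local}, $\cV^+_\nu$ and $\cV_\nu^-$ are lines. They are distinct by \eqref{eq:eig}, because $H_\ell$ has no non-real eigenvalue. Now $T$ preserves holomorphy and $R$ exchanges $\pm\alpha$, so $S\cV_\nu^\pm\subset\cV_\nu^\mp$. The trace therefore vanishes for these $(\nu,\delta)$. Being a polynomial, it vanishes identically.
\end{proof}

The next lemma gives the inter-constraint polynomial a meaning at non-Juddian energies. It is the constraint for elementary solutions that branch at $u=0$.

\begin{lem}\label{lem:kernel}
Suppose that $\delta\ne0$, that $\nu\notin\Z$ and $\nu+2k\notin\Z$, and that $A^{(\ell)}(z_\nu)=0$. Then \eqref{eq:ODE} has a non-zero solution $\phi\in u^\nu\C[u]^2$, and $T\phi=0$.
\end{lem}

\begin{proof}
By \eqref{eq:Lu}, the operator $L_{\nu+\ell,\nu}$ preserves the span of $u^\nu,\dots,u^{\nu+\ell-1}$. The determinant of $y+4(1-x)L_{\nu+\ell,\nu}$ on this span is $A^{(\ell)}(z_\nu)$. A null vector $\phi_1$ gives a solution $\phi$ through \eqref{eq:scalar}.

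The function $\chi=T\phi$ lies in $u^\nu\C[u,u^{-1}]^2$ and solves the system with bias $-\ell$ at the same energy. Thus $(\delta^2+L_{\nu,\nu+\ell})\chi_1=0$. Suppose that $\chi_1\ne0$, and let $n$ and $n'$ be its lowest and highest exponents in $\nu+\Z$. The extreme terms of \eqref{eq:Lu} give
\[
 n(n-\nu-\ell)=0,\qquad (n'+2k)(\nu-n'-1)=0 .
\]
By the assumptions on $\nu$, we get $n=\nu+\ell$ and $n'=\nu-1$. This contradicts $n'-n\ge0$. Hence $\chi_1=0$, and then $\chi_2=0$ by \eqref{eq:scalar}.
\end{proof}

We can now prove the first main result.

\begin{thm}\label{thm:square}
Let $k>0$, $\ell\in\Z_{\ge0}$, $0<g<\frac12$ and $\Delta\in\R$. Then
\[
 S^2=A^{(\ell)}(H_\ell/\tau)\qquad\text{on }\cD .
\]
In particular, for the 2pAQRM,
\[
 J_\ell^2=e^{\pi ia^\dag a}p_\ell(H_\ell),\qquad J_\ell^*J_\ell=p_\ell(H_\ell),\qquad
 p_\ell(\lambda)=(\tau/g)^{2\ell}A^{(\ell)}(\lambda/\tau),
\]
and Conjecture 9.1 of \cite{RBW2026} holds.
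\end{thm}

\begin{proof}
By Lemma \ref{lem:trace} and the Cayley--Hamilton theorem, $\mathbf S^2$ is the scalar $\Theta(\nu,\delta)=-\det\mathbf S$. This is a polynomial of total degree at most $2\ell$, so its coefficient of $\delta^{2\ell}$ does not depend on $\nu$.

Take $\nu>0$ with $\nu\notin\Z$ and $\nu+2k\notin\Z$. As a polynomial in $y$, $A^{(\ell)}(z_\nu)$ is monic of degree $\ell$. Its roots are simple, because $f_jh_j>0$ for $0<j<\ell$, and non-zero by \eqref{eq:Apos}. They give $2\ell$ distinct non-zero values of $\delta$. At each of them $\Theta(\nu,\delta)=0$ by Lemma \ref{lem:kernel}. Therefore
\[
 \Theta(\nu,\delta)=c\,A^{(\ell)}(z_\nu)
\]
with $c$ independent of $\nu$ and $\delta$. This holds for infinitely many $\nu$, hence for all.

To find $c$, take $\delta=0$. By Proposition \ref{prop:KD}, \eqref{eq:BB} and $XB=B(X+1)$, the upper left entry of $S^2$ is
\[
 4^\ell(B^*)^\ell B^\ell=\prod_{j=1}^\ell4x(X+j)(X+j+2k-1).
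\]
Apply this to a solution $(\psi_1,0)$, for which $X\psi_1=\nu\psi_1$. We obtain $\Theta(\nu,0)=\prod_jf_j$. By Lemma \ref{lem:pos} this is the value of $A^{(\ell)}(z_\nu)$ at $y=0$, so $c=1$.

For real $\Delta$, the operator $S^2-A^{(\ell)}(H_\ell/\tau)$ is symmetric on $\cD$. By \eqref{eq:eig} it annihilates every eigenvector of $H_\ell$. Its range is thus orthogonal to a complete set, and it is zero. The statements on $J_\ell$ follow from \eqref{eq:J}.
\end{proof}

\section{Symmetry sectors and the ordering of the spectrum}\label{sec:sign}

In this section $0<g<\frac12$ and $\Delta>0$, except where a limiting case is specified.

\subsection{Invertibility of the symmetry operator}

At $\Delta=0$ the operator $S$ annihilates the $\ell$ lowest eigenvectors. We show that it has no kernel for any $\Delta>0$. The one-photon counterpart is proved in \cite{KD} for the first non-zero bias and in \cite{Li} in general.

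\begin{thm}\label{thm:inv}
Every eigenvalue $\lambda$ of $H_\ell$ satisfies $A^{(\ell)}(\lambda/\tau)>0$. Consequently,
\[
 \Sigma=S\,A^{(\ell)}(H_\ell/\tau)^{-1/2}
\]
extends to a unitary involution commuting with $H_\ell$. The spectrum of $H_\ell$ is simple on each eigenspace of $\Sigma$.
\end{thm}

\begin{proof}
Let $\psi$ be a unit eigenvector with eigenvalue $\lambda=\tau z_\nu$. Then $A^{(\ell)}(z_\nu)=\|S\psi\|^2\geq0$ by Theorem \ref{thm:square}. Suppose that this number is zero, so that $\ell\ge1$ and $T\psi=0$.

By Lemma \ref{lem:u}, the operator $T$ has polynomial coefficients in $u$ and
\[
 T=\Diag\bigl(\gamma^\ell u^{2\ell},(-1)^\ell\bigr)\partial_u^\ell+\text{terms of lower order}.
\]
The only finite singular point of the equation $T\psi=0$ is thus $u=0$. But $\psi$ is holomorphic there, being an eigenvector. Hence $\psi$ is an entire function of $u$.

The system \eqref{eq:ODE} gives $|\partial_u\psi|\le\mathrm{const}\cdot|\psi|/|u|$ for large $|u|$. So $\psi$ has polynomial growth and is a polynomial. By Proposition \ref{prop:judd}, $\nu$ is a positive integer. Then $A^{(\ell)}(z_\nu)>0$ by \eqref{eq:Apos}, a contradiction.

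On each eigenspace of $H_\ell$, the operator $\Sigma$ is therefore a Hermitian involution. An eigenspace of dimension greater than one is all of $\cV_\nu$. There $\Sigma$ has trace zero by Lemma \ref{lem:trace}, so each sign occurs once.
\end{proof}

\begin{cor}\label{cor:Z4}
For the 2pAQRM with bias $\ell$, the operator $J_\ell$ is injective. Its phase
\[
 \Pi_\ell=J_\ell\,p_\ell(H_\ell)^{-1/2}
\]
is unitary, commutes with $H_\ell$ and satisfies $\Pi_\ell^2=e^{\pi ia^\dag a}$. The Hamiltonian has simple spectrum on each of the four eigenspaces of $\Pi_\ell$.
\end{cor}

\begin{proof}
By \eqref{eq:J}, $\Pi_\ell=i^\rho\Sigma$ on the subspace of parity $\rho$.
\end{proof}

\subsection{Crossings and labels of the levels}

We begin with the shape of the constraint curves.

\begin{lem}\label{lem:arcs}
For $0\le x\le1$, the roots of $P^\ell_N(x,\cdot)$ are real and simple. They form continuous functions $y_1(x)<\dots<y_N(x)$ with $y_j(0)=4j(j+\ell)$. Each $y_j$ has exactly one zero $x_j\in(0,1)$, and it is positive before $x_j$ and negative after it.
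\end{lem}

\begin{proof}
For $x>0$, the off-diagonal products in \eqref{eq:rec2} are positive. For $x=0$, that recurrence gives the product of the factors $y-4j(j+\ell)$. By Corollary \ref{cor:crit}, $y_j(1)<0$, so each $y_j$ vanishes in $(0,1)$. Different $y_j$ vanish at different points, and $P_N^\ell(x,0)$ is a non-zero polynomial of degree at most $N$. Hence each $y_j$ vanishes only once.
\end{proof}

Let $\lambda_0\le\lambda_1\le\cdots$ be the eigenvalues of $H_\ell$ on $\mathcal H_k\otimes\C^2$, repeated according to multiplicity. Recall that $P_0^\ell=1$.

\begin{thm}\label{thm:label}
Let $n\ge0$ and $N=\max\{0,\lfloor(n-\ell)/2\rfloor\}$.
\begin{enumerate}
\item The eigenvalue $\lambda_n$ is degenerate if and only if $P_N^\ell(4g^2,\Delta^2)=0$. In that case
\[
 \lambda_{\ell+2N}=\lambda_{\ell+2N+1}=\tau(2N+2k+\ell),
\]
and $\Sigma$ takes both signs on the eigenspace. In particular, the $\ell+2$ lowest eigenvalues are always simple.
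\item If $\lambda_n$ is simple, with eigenvector $\psi_n$, then
\[
 S\psi_n=(-1)^{n+1}\,\sgn P_N^\ell(4g^2,\Delta^2)\,\sqrt{A^{(\ell)}(\lambda_n/\tau)}\;\psi_n .
\]
\end{enumerate}
\end{thm}

To prove (1) we follow a constraint curve to a point where the spectrum is explicit, as is done in \cite{BL} for the symmetric QRM.

\begin{proof}
(1) By Proposition \ref{prop:judd} and Lemma \ref{lem:arcs}, the degenerate eigenvalues are exactly the numbers $\tau z_M$, $M\ge1$, with $(x,y)$ on one of the arcs $y=y_j(x)$, $0<x<x_j$, of $P_M^\ell$. At the endpoint $(x_j,0)$ the Hamiltonian is diagonal. Its eigenvalues there are $\tau z_\nu$, simple for $\nu=-\ell,\dots,-1$ and double for $\nu=0,1,\dots$. So at the endpoint $\tau z_M$ has the indices $\ell+2M$ and $\ell+2M+1$.

Along the arc, including this endpoint, the set $\{m:\lambda_m=\tau z_M\}$ has exactly two elements. By continuity of the eigenvalues, it cannot acquire new elements near any given point. It is therefore locally constant, hence constant. With Theorem \ref{thm:inv}, this proves (1).

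(2) Wherever $\lambda_n$ is simple, let $E_n$ be its eigenprojection and write $S\psi_n=\mu_n\psi_n$. For a vector $\varphi$ that is polynomial in $w$,
\[
 \mu_n\langle E_n\varphi,\varphi\rangle=\langle E_n\varphi,S\varphi\rangle .
\]
The operator $S$ is also defined at $g=0$, and $S\varphi$ is continuous in the parameters. Choosing $\varphi$ with $E_n\varphi\neq0$, we see that $\mu_n$ is continuous at every point where $\lambda_n$ is simple, including such points with $g=0$.

Let $y_j$ be the roots of $P_N^\ell$, and put $y_0=-\infty$, $y_{N+1}=+\infty$, $x_{N+1}=1$. By Lemma \ref{lem:arcs}, the set where $P_N^\ell\ne0$ is the union of the connected regions
\[
 G_j=\bigl\{0<x<x_{j+1},\ \max(0,y_j(x))<y<y_{j+1}(x)\bigr\},\qquad 0\le j\le N .
\]
On $G_j$ we have $\sgn P_N^\ell=(-1)^{N-j}$. By (1) and Theorem \ref{thm:inv}, $\mu_n$ is continuous and non-zero on $G_j$, so its sign is constant there. It suffices to compute this sign at one boundary point with $x=0$ at which $\lambda_n$ is simple and $\mu_n\ne0$.

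At $g=0$ we have $B=C=0$ and
\[
 \sH_\ell=w\partial_w+W,\qquad W=\delta\sigma_x+\tfrac\ell2\sigma_z,\qquad S=UZ,
\]
where $Z=(-2)^\ell\sigma_xT$ is a constant Hermitian matrix commuting with $W$. The eigenvalues of $W$ are $\pm\Omega$, with $2\Omega=\sqrt{y+\ell^2}$. Letting $g\to0$ in Theorem \ref{thm:square} gives
\[
 Z^2=\prod_{i=0}^{\ell-1}\bigl(y+4i(\ell-i)\bigr)>0 .
\]
The sign of $Z$ on each eigenvector of $W$ is thus independent of $\delta>0$. As $\delta\to\infty$, we have $W/\delta\to\sigma_x$ and $Z/(2\delta)^\ell\to(-1)^\ell\sigma_x^{\ell+1}$. So this sign is $-1$ for $-\Omega$ and $(-1)^\ell$ for $+\Omega$. Since $Uw^m=(-1)^mw^m$, the sign of $S$ is
\[
 (-1)^{m+1}\ \text{ on the level }m-\Omega,\qquad (-1)^{m+\ell}\ \text{ on the level }m+\Omega .
\]

Now choose $y$ so that $2\Omega=\ell+2j+\frac12$. Since $y=4i(i+\ell)$ means $2\Omega=\ell+2i$, the point $(0,y)$ lies on the boundary of $G_j$. All levels are simple at this point. There are three cases.
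\begin{itemize}
\item If $n<\ell$, then $N=j=0$. The $n$-th level is $n-\Omega$, with sign $(-1)^{n+1}$.
\item If $n=\ell+2N$, the $n$-th level is $(\ell+N+j)-\Omega$, because exactly $N-j$ levels of the form $m+\Omega$ lie below it. Its sign is $(-1)^{\ell+N+j+1}$.
\item If $n=\ell+2N+1$, the $n$-th level is $(N-j)+\Omega$, with sign $(-1)^{N-j+\ell}$.
\end{itemize}
In each case the sign is $(-1)^{n+1}(-1)^{N-j}$, as required. The modulus of $\mu_n$ is given by Theorem \ref{thm:square}.
\end{proof}

\begin{ex}
For the even part of the 2pAQRM with $\ell=1$, we have $P_1^1=\Delta^2+40g^2-8$. When this is non-zero, the values of $\Pi_1$ on the five lowest even levels are
\[
 -1,\quad +1,\quad -1,\quad \sgn P_1^1,\quad -\sgn P_1^1 .
\]
The last two levels meet exactly on the ellipse $\Delta^2+40g^2=8$.
\end{ex}

\section{Asymptotic properties of the algebraic curves}\label{sec:further}

\subsection{Approximation of energy curves near the collapse}

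It was observed numerically in \cite[\S6.2]{RBW2026} that, for strong coupling, the zeros of $A^{(\ell)}$ follow the lowest normalized energy curves of the 2pAQRM. We determine what remains of this in the limit $g\to\frac12$. By Corollary \ref{cor:crit}, there are no real zeros near this limit if $\Delta>\frac12$.

Let $0<\Delta<\frac12$ and $\ell\ge1$, and put
\[
 \kappa=\sqrt{\tfrac14-\Delta^2},\qquad e_j=2j+1-\ell\quad(0\le j<\ell).
\]
At $x=1$ we have $A^{(\ell)}(z)=\prod_j((z-e_j)^2-\kappa^2)$. For $g$ near $\frac12$, the $2\ell$ zeros of $A^{(\ell)}$ are therefore real and simple. We label them so that $r_j^\pm(g)\to e_j\pm\kappa$. Let $\zeta_n^{\rm even}$ and $\zeta_n^{\rm odd}$, $n\geq0$, be the ordered eigenvalues of $H_\ell/\tau$ in the two parities.

\begin{thm}\label{thm:approx}
Let $0\le j<\ell$. For $g$ close to $\frac12$, the differences
\[
 \zeta_j^{\rm odd}-r_j^+(g)\qquad\text{and}\qquad\zeta_{j+1}^{\rm even}-r_j^+(g)
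\]
are positive, and both tend to $0$ as $g\to\frac12$. Moreover, $\zeta_0^{\rm even}\to-\infty$. Thus the $\ell$ branches $r_j^+$ are asymptotically exact, while no level approaches any of the branches $r_j^-$.
\end{thm}

The behaviour of $\zeta_0^{\rm even}$ reflects the bound state at the collapse point, known from \cite{DXBC,Chan}.

\begin{proof}
We first prove the lower bound. For $g$ close to $\frac12$, we have $A^{(\ell)}(e_j)<0$ for every splitting $\Delta'\in[0,\Delta]$, by compactness. By Theorem \ref{thm:square}, $A^{(\ell)}$ is non-negative on the normalized spectrum. So no level meets $e_j$ as $\Delta'$ varies, and the number of levels below $e_j$ is the same as for $\Delta'=0$.

At $\Delta'=0$ the normalized levels are $2m+\rho+\frac12\pm\ell$ with $m\geq0$. Exactly $j+1$ even and $j$ odd ones lie below $e_j$. Hence $\zeta_j^{\rm odd}$ and $\zeta_{j+1}^{\rm even}$ exceed $e_j$. Since $A^{(\ell)}\le0$ on $[e_j,r_j^+]$, Theorem \ref{thm:inv} shows that both exceed $r_j^+$.

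For the upper bound we use trial functions. With $a=(q+\partial_q)/\sqrt2$, the quadratic form of $H_\ell$ on real functions is
\begin{align*}
 \mathfrak h_g[\psi]=\int_\R\Bigl(&(\tfrac12-g)\bigl((\psi_1')^2+q^2\psi_2^2\bigr)+(\tfrac12+g)\bigl(q^2\psi_1^2+(\psi_2')^2\bigr)\\
 &+2\Delta\psi_1\psi_2+\tau\ell(\psi_1^2-\psi_2^2)\Bigr)dq .
\end{align*}
Take $\varphi\in C_c^\infty(0,\infty)$, extended to $\R$ with either parity, and set
\[
 \psi_2(q)=\tau^{1/4}\varphi(\sqrt\tau\,q),\qquad \psi_1=-\Delta q^{-2}\psi_2 .
\]
Since $\frac12-g\sim\tau^2/4$, the substitution $\xi=\sqrt\tau\,q$ gives $\|\psi\|\to\|\varphi\|$ and
\[
 \tau^{-1}\mathfrak h_g[\psi]\longrightarrow\int_\R\Bigl((\varphi')^2+\Bigl(\frac{\xi^2}4+\frac{\kappa^2-\frac14}{\xi^2}-\ell\Bigr)\varphi^2\Bigr)d\xi .
\]
On $C_c^\infty(0,\infty)$ this is the form of a radial oscillator. Its Friedrichs extension has the eigenvalues $2m+1+\kappa-\ell$, $m\ge0$, with the Laguerre eigenfunctions $\xi^{\kappa+1/2}e^{-\xi^2/4}L_m^{(\kappa)}(\xi^2/2)$. For any $\eta>0$ there is thus a $(j+1)$-dimensional space of functions $\varphi$ on which the limiting Rayleigh quotient is at most $e_j+\kappa+\eta$. The min--max principle gives $\limsup\zeta_j^{\rm odd}\le e_j+\kappa$.

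In the even case we add one more vector $\chi$. Let $\chi_2\in C_c^\infty(\R)$ be even and equal to $1$ near $0$, and let $\chi_1=-\Delta\chi_2/(q^2+t)$. Then
\[
 \lim_{g\to1/2}\mathfrak h_g[\chi]\le\int_\R\Bigl((\chi_2')^2-\frac{\Delta^2\chi_2^2}{q^2+t}\Bigr)dq<0
\]
for a fixed small $t>0$. Hence $\tau^{-1}\mathfrak h_g[\chi]\to-\infty$, and so $\zeta_0^{\rm even}\to-\infty$. For small $\tau$, the support of $\chi$ is disjoint from those of the previous trial functions. Min--max on the resulting $(j+2)$-dimensional space gives $\limsup\zeta_{j+1}^{\rm even}\le e_j+\kappa$.

Since $r_j^+\to e_j+\kappa$, both differences tend to $0$. All remaining levels lie above $r^+_{\ell-1}$, and $0<\kappa<\frac12$, so no level approaches a point $e_j-\kappa$.
\end{proof}

\subsection{Distribution of Juddian couplings}

Conjecture 4.3 of \cite{RBW2026} asks whether the curves $P_N^\e(4g^2,\Delta^2)=0$ are dense in the strip $|g|<\frac12$. For the symmetric one-photon model, density was proved by Kumar and Rudnick \cite{KR}. We obtain the limiting distribution on each line $\Delta=\mathrm{const}$.

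We use the following standard fact (see \cite{KVA}; it follows by computing traces of powers). Let $b,c$ be continuous on $[0,1]$. Consider real symmetric tridiagonal $N\times N$ matrices with diagonal entries $b(i/N)+o(1)$ and off-diagonal entries $c(i/N)+o(1)$, uniformly in $i$. Then their normalized eigenvalue counting measures converge weakly to the law of $b(t)+2c(t)\cos\theta$, where $(t,\theta)$ is uniform on $[0,1]\times[0,\pi]$.

\begin{thm}\label{thm:density}
Let $k>0$, $\e\in\R$, $\Delta\ge0$ and $0<g_1<g_2<\frac12$. Then
\[
 \lim_{N\to\infty}\frac1N\#\bigl\{g\in(g_1,g_2]:P_N^\e(4g^2,\Delta^2)=0\bigr\}
 =\frac2\pi\bigl(\arcsin2g_2-\arcsin2g_1\bigr).
\]
In particular, Conjecture 4.3 of \cite{RBW2026} holds.
\end{thm}

\begin{proof}
By \eqref{eq:rec2}, for $0<x<1$ we have $P_N^\e=\det(y+\mathbf M)$, where $\mathbf M$ is real symmetric tridiagonal with simple spectrum. Let $m_N(g)$ be the number of roots of $P_N^\e(x,\cdot)$ greater than $\Delta^2$. This is the number of negative eigenvalues of $\Delta^2+\mathbf M$.

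Multiplying $\Delta^2+\mathbf M$ on both sides by $\Diag((4Ni)^{-1/2})_{1\le i\le N}$ does not change that number. With $s=1-i/N$, the new matrix has diagonal entries $(1+x)s-(1-x)+O(1/N)$ and off-diagonal entries $\sqrt x\,s+O(1/N)$. The limiting law has no atom at $0$, so
\[
 \frac{m_N(g)}N\longrightarrow\frac1\pi\int_0^\pi\min\Bigl\{1,\frac{1-x}{1+x+2\sqrt x\cos\theta}\Bigr\}\,d\theta=\frac2\pi\arccos\sqrt x .
\]
To evaluate the integral, note that the minimum is $1$ exactly for $\theta\ge\pi-\arccos\sqrt x$. On the remaining interval the integrand has the primitive $2\arctan\bigl(\frac{1-\sqrt x}{1+\sqrt x}\tan\frac\theta2\bigr)$, and this part also contributes $\arccos\sqrt x$.

The roots in $y$ are continuous in $g$ and never meet. Hence $(g_1,g_2]$ contains at least $m_N(g_1)-m_N(g_2)$ distinct zeros of $P_N^\e(4g^2,\Delta^2)$. The stated limit is therefore a lower bound for the limit inferior, on every subinterval.

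On the other hand, $P^\e_N(\cdot,\Delta^2)$ has degree at most $N$, and it is non-zero by Corollary \ref{cor:crit}. So there are at most $N$ zeros in $(0,\frac12)$. The limiting measure has total mass one, so the lower bounds on the two complementary intervals give the matching upper bound.
\end{proof}

\begin{rem}
Theorem \ref{thm:density} varies the coupling. It gives no information on the number of Juddian eigenvalues of a single Hamiltonian, and we leave Conjecture 4.2 of \cite{RBW2026} on that number open.
\end{rem}

\end{document}
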